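\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1:}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak}

\begin{document}

\begin{center}
\large\bf Efficient estimation in the semiparametric shared frailty model
without moment conditions on the frailty
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Summary}
We construct an estimator for the shared frailty Cox model that is
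asymptotically normal and semiparametrically efficient, and we give a consistent
estimator of its covariance. The frailty law must depend smoothly on its
parameter, but it need not have a density or a finite moment of any order. In
particular, the theory covers the positive stable law, for which the pseudo full
likelihood method degenerates. We also prove identifiability and nonsingularity
of the information from elementary conditions when clusters of two or more
members occur.

\medskip
\noindent{\it Key words:} Clustered failure times; Heavy tails; One-step
estimator; Positive stable frailty; Semiparametric efficiency.

\section{Introduction}

Failure times recorded on relatives, or on paired organs, tend to be dependent.
The shared frailty model accounts for this by multiplying the hazards of all
members of a cluster by a common unobserved factor $W$. The law of $W$ governs
the form of the dependence, and Hougaard (2000) surveys the usual choices. The
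positive stable law (Hougaard, 1986) has a special place among them, because the
hazards remain proportional after the frailty is integrated out. Its mean is
infinite.

General large-sample theory has been developed for lighter tails. Murphy (1994,
1995) and Parner (1998) analyzed the nonparametric maximum likelihood estimator
(NPMLE) for gamma frailties. Kosorok et al.\ (2004) treated general mean-one
frailties with clusters of size one. Zeng et al.\ (2008) and Zeng and Lin (2010)
proved efficiency of the NPMLE in broad classes of models with random effects.
Dabrowska (2006) constructed efficient one-step estimators in transformation
models whose core hazard is finite at the origin. These analyses use smoothness
of the likelihood in the cumulative hazard down to time zero, which in the
frailty model requires moments of $W$. For the positive stable law there are
special-purpose estimators (Fine et al., 2003; Martinussen and Pipper, 2005), but
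to our knowledge none has been shown to attain the information bound. Efficient
sieve estimators are known for related copula models without censoring or
covariates (Chen et al., 2006).

Our starting point is the pseudo full likelihood estimator of Gorfine et al.\
(2006). Zucker, Gorfine and Hsu (2008), hereafter ZGH, proved it consistent and
asymptotically normal. They assume that $W$ has $m+2$ moments, where $m$ bounds
the cluster size, that its density behaves like a power at zero, and that the
Jacobian of the estimating equations is invertible. They do not claim efficiency.
Their method cannot do without some moment condition: if $\E W=\infty$, the
denominator of their Breslow-type recursion is infinite and the estimated hazard
never leaves zero.

We remove the moment condition and the condition at zero, and we attain the
information bound. Invertibility of the Jacobian is replaced by nonsingularity of
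the information, which is necessary and which we verify. The estimator is one
Newton step on the likelihood of the clusters that are intact at a small time
$t_n$, with a penalty that represents the data before $t_n$. The main work is to
show that nothing is lost as $t_n\to0$, however heavy the tail of $W$.

The estimator is defined in Section 2 and the results are stated in Section 3.
Section 4 contains the conditions and proofs.

\section{The Proposed Approach}

We follow the notation of ZGH where possible. Member $j\le m_i$ of family
$i\le n$ has covariate vector $Z_{ij}$, failure time $T^0_{ij}$ and censoring
time $C_{ij}\le\tau$. We observe $Z_{ij}$, $T_{ij}=T^0_{ij}\wedge C_{ij}$ and
$\delta_{ij}=I(T^0_{ij}\le C_{ij})$. Given the frailty $W_i$, the cumulative
hazard of $T^0_{ij}$ is $W_i\rho_{ij}\Lambda(t)$, where
$\rho_{ij}=\exp(\beta^TZ_{ij})$ and $\Lambda$ is unspecified. The frailty has law
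$F_\theta$ on $[0,\infty)$, where $\theta$ may be a vector. Put
$\gamma=(\beta,\theta)$ and
$$
N_{ij}(t)=\delta_{ij}I(T_{ij}\le t),\quad Y_{ij}(t)=I(T_{ij}\ge t),\quad
N_i=\sum_j\delta_{ij},\quad R_i=\sum_j\rho_{ij}.
$$
For $h>0$ the functions
$$
\phi_r(h;\theta)=\int w^re^{-hw}\,dF_\theta(w),\qquad
\psi_r=\phi_{r+1}/\phi_r,\qquad G=-\log\phi_0
$$
are finite for every frailty law that is not concentrated at zero. A dot denotes
differentiation in $\theta$. Family $i$ contributes the likelihood factor
$$
\prod_j\{\rho_{ij}\,d\Lambda(T_{ij})\}^{\delta_{ij}}\;
\phi_{N_i}\Big(\sum_j\rho_{ij}\Lambda(T_{ij});\theta\Big).
$$
The procedure has three stages.

\head{Stage 1} For given $\gamma$, let $\tL(\cdot,\gamma)$ be the step function
that starts at zero and jumps at the observed failure times
$\tau_1<\tau_2<\cdots$ according to
\begin{equation}\label{rec}
\sum_{i,j}Y_{ij}(\tau_k)\big[G(\rho_{ij}\tL(\tau_k,\gamma);\theta)
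-G(\rho_{ij}\tL(\tau_{k-1},\gamma);\theta)\big]=1,\qquad \tau_0=0.
\end{equation}
If this monotone scalar equation has no solution, put $\tL=\infty$ from $\tau_k$
on. This is the recursion of Chen et al.\ (2002) for transformation models,
applied to the marginal laws. It uses increments of $G$, so an infinite value of
$G'(0)=\E W$ does no harm.

\head{Stage 2} Take any $n^{1/2}$-consistent estimator $\tg$. The following
minimum distance construction shows that one is always available under our
conditions. Let $\iota=(l,j,z,s,t)$, where $j\le l\le m$, $z$ is an array of $l$
covariate vectors, $s\in(0,\tau]^l$ and $s_j\le t\le\tau$. Inequalities between
vectors are componentwise. With $B_i=\sum_{k\ne j}\rho_{ik}\Lambda(s_k)$, define
\begin{align}
e_i(\iota;\gamma,\Lambda)={}&\Lambda(s_j)\,I(m_i=l,\ Z_i\le z,\ T_i>s)\notag\\
&\times\big[N_{ij}(t)-G(B_i+\rho_{ij}\Lambda(T_{ij}\wedge t);\theta)
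+G(B_i+\rho_{ij}\Lambda(s_j);\theta)\big].\label{res}
\end{align}
The bracket is the martingale residual of member $j$, given that the family
survives past $s$. Let $\tg$ minimize over the parameter set, to within a factor
of two,
\begin{equation}\label{crit}
\{1+\tL(\tau,\gamma)\}\Big\{n^{-1/2}+\sup_\iota\Big|\frac1n\sum_i
e_i(\iota;\gamma,\tL(\cdot,\gamma))\Big|\Big\}.
\end{equation}
The criterion is infinite when $\tL(\tau,\gamma)=\infty$.

\head{Stage 3} Choose a small $t_n>0$ and retain the families with
$\xi_i=I(\min_jT_{ij}>t_n)=1$. From here on, $k$ indexes the failure times in
these families. On $[t_n,\tau]$ use the parametrization
$$
\eta=(\gamma,x,(b_k)),\qquad \Lambda_\eta(t)=x+\sum_{\tau_k\le t}e^{b_k}.
$$
(Gorfine et al., 2009, also carry an initial level such as $x$ as a separate
unknown, to handle left-restricted sampling.) Let a tilde denote evaluation at
$\tg$, and put $\tilde x=\tL(t_n,\tg)$ and
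$$
\hat\omega=\Big\{\frac1n\sum_{i,j}Y_{ij}(t_n)\tilde\rho_{ij}
\psi_0(\tilde\rho_{ij}\tilde x;\tilde\theta)\Big\}^2\Big/G(\tilde x;\tilde\theta).
$$
The penalized conditional log-likelihood is
\begin{align*}
\ell(\eta)={}&\frac1n\sum_kb_k+\frac1n\sum_i\xi_i\Big[\sum_j\delta_{ij}\beta^TZ_{ij}
+\log\phi_{N_i}\Big(\sum_j\rho_{ij}\Lambda_\eta(T_{ij});\theta\Big)
+G(R_ix;\theta)\Big]\\
&-\tfrac12\hat\omega(x-\tilde x)^2 .
\end{align*}
Start from $\tilde\eta=(\tg,\tilde x,(\tilde b_k))$, with Breslow-type jumps
given by
$$
e^{-\tilde b_k}=\sum_i\xi_i\,
\psi_{N_i}\Big(\sum_j\tilde\rho_{ij}\tL(T_{ij},\tg);\tilde\theta\Big)
\sum_j\tilde\rho_{ij}Y_{ij}(\tau_k),
$$
and take one Newton step:
\begin{equation}\label{newton}
\hat\eta=\tilde\eta+\{-\ell''(\tilde\eta)\}^{-1}\ell'(\tilde\eta).
\end{equation}
We shall see that this is defined with probability tending to one. The final
estimators are the component $\hat\gamma$ of $\hat\eta$ and
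$\hat\Lambda=\Lambda_{\hat\eta}$.

\section{Asymptotic Properties}

True values carry the superscript $\circ$. We require
\begin{equation}\label{tn}
\Lambda^\circ(t_n)\to0,\qquad \log\Lambda^\circ(t_n)/\log n\to0 .
\end{equation}
For example, $t_n=\tau/\log n$ will do if $\Lambda^\circ(t)$ exceeds some power
of $t$ near zero. A choice that always works is given after Theorem 1.

We first define the information. For a generic family we drop the index $i$ and
write $J$ for its size. Parameters that are not displayed take their true values.
A {\it direction} is a pair $v=(g,A)$, where $g=(g_\beta,g_\theta)$ perturbs
$\gamma$ and the function $A$ on $(0,\tau]$ perturbs $\Lambda$. We assume that
$dA=a\,d\Lambda^\circ$, with $\int_t^\tau a^2d\Lambda^\circ<\infty$ for every
$t>0$. With $H=\sum_j\rho_j\Lambda^\circ(T_j)$, the score of $v$ is
$$
S_v=\sum_j\delta_j\{g_\beta^TZ_j+a(T_j)\}+\frac{g_\theta^T\dot\phi_N(H)}{\phi_N(H)}
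-\psi_N(H)\sum_j\rho_j\{A(T_j)+g_\beta^TZ_j\Lambda^\circ(T_j)\}.
$$
Let $\cV$ be the linear space of directions such that $\E S_v^2<\infty$ and
$\psi_0(R\Lambda^\circ(t))A(t)\to0$ a.s.\ as $t\downarrow0$. The second
requirement says that no probability is created at time zero. The information
matrix $\cI$ is defined by
$$
g^T\cI g=\inf\{\E S_v^2:\ v=(g,A)\in\cV\}.
$$
When $\E W<\infty$, this is the customary efficient information, computed from
bounded $a$ (Section 4.5).

\head{Theorem 1} {\it Assume Conditions 1--7 of Section 4.1 and (\ref{tn}).}
\begin{description}
\item[A.] {\it The minimizer of (\ref{crit}) is $n^{1/2}$-consistent. For every
$n^{1/2}$-consistent $\tg$,
$$\sup_{t\le\tau}|\tL(t,\tg)-\Lambda^\circ(t)|=O_p(n^{-1/2}).$$}
\item[B.] {\it For every $n^{1/2}$-consistent $\tg$,
$$n^{1/2}(\hat\gamma-\gamma^\circ)\to N(0,\cI^{-1})\quad\mbox{in distribution}.$$
Asymptotic normality holds jointly with
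$n^{1/2}\{\hat\Lambda(t)-\Lambda^\circ(t)\}$ at any finite set of times in
$(0,\tau]$. The delta method applied to $\{-\ell''(\tilde\eta)\}^{-1}$ estimates
the limiting covariance consistently.}
\item[C.] {\it If Condition 8 also holds, these estimators are regular and
semiparametrically efficient.}
\end{description}

To choose $t_n$ from the data, carry out Stages 1 and 2 on
$\lfloor n^{1/2}\rfloor$ families, and let $t_n$ be the first time at which the
resulting $\tL$ exceeds $1/\log n$. Then apply the whole procedure to the other
families. By Part A, $\Lambda^\circ(t_n)\log n\to1$ in probability, and the
theorem carries over by conditioning on the first group.

Conditions 6 and 7 are identifiability of $\gamma$ and nonsingularity of $\cI$.
Without the first there is no consistent estimator. Without the second, under
Condition 8, there is no regular one (Section 4.5). With true clusters, both hold
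as soon as $\theta$ is distinguishable from a scale parameter.

\head{Theorem 2} {\it Assume Conditions 1--5, and suppose that
\begin{enumerate}
\item[(i)] $\Pr(J\ge2)>0$, and no single hyperplane almost surely contains all
the $Z_j$;
\item[(ii)] no $F_\theta$ with $\theta\ne\theta^\circ$ is a rescaling of
$F_{\theta^\circ}$;
\item[(iii)] $h\psi_0(h)$ and the components of $\dot G(h)$ are linearly
independent on every interval $(0,h_0)$.
\end{enumerate}
Then Conditions 6 and 7 hold.}

\medskip
In Section 4.6 we verify all the requirements on the frailty law for the positive
stable, gamma, inverse Gaussian and log-normal families. We also do so for the
log-Cauchy family, which has no moment of any positive order.

Like ZGH, we keep family sizes and covariates bounded. Our consistency statements
are in probability rather than almost sure. We make no claim about the untrimmed
NPMLE under heavy tails, and we do not study finite-sample behavior.

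\section{Technical Conditions and Proofs}

\subsection{Technical Conditions}

Write $\cD=(J,Z,C)$ for the size, covariates and censoring times of a family.
\begin{enumerate}
\item Families are i.i.d., $1\le J\le m$, and the covariates are bounded. The
frailty is independent of $\cD$. Given $(W,\cD)$, the failure times are
independent with cumulative hazards $W\rho_j\Lambda^\circ$.
\item $0<C_j\le\tau$ and $\Pr(\max_jC_j=\tau)>0$.
\item $\Lambda^\circ$ is finite, continuous and strictly increasing on
$[0,\tau]$, with $\Lambda^\circ(0)=0$.
\item $\gamma^\circ$ is interior to a compact convex parameter set
$\cG=\mathcal B\times\Theta$, and $F_\theta(\{0\})<1$ on $\Theta$. For
$r\le m+3$, the function $h^r\phi_r(h;\theta)$ and its $\theta$-derivatives up to
order three are continuous and bounded on $(0,K]\times\Theta$, for every $K$.
\item For $1\le r\le m$, the map
$\theta\mapsto\{h^{r-1}\phi_r(h;\theta)\}^{1/2}\in L_2(0,1)$ is differentiable at
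$\theta^\circ$.
\item Suppose that $\gamma\in\cG$ and a continuous nondecreasing $\Lambda$ with
$\Lambda(0)=0$, together with the true law of $\cD$, produce the true law of the
observations. Then $\gamma=\gamma^\circ$.
\item $\cI$ is positive definite.
\item Either $\E W<\infty$, or there are $t_0,c>0$ such that
$\Pr(\min_jC_j>t_0\mid J,Z)\ge c$ a.s.
\end{enumerate}
Conditions 4 and 5 restrict only the dependence on $\theta$, since $h^r\phi_r$ is
bounded for every law. Condition 5 follows from differentiability in quadratic
mean of $F_\theta$. Condition 8 holds for every frailty law if, for instance, the
censoring times are independent of the covariates given the family size.

\subsection{Technical Preliminaries}

The procedure is invariant under continuous strictly increasing changes of the
time scale. We therefore take $\Lambda^\circ(t)=t$. We write $\Pn$ for the
average over families, $\sigma=\min_jT_j$, and $c,K$ for positive constants that
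may change from line to line. Fix $\nu$ such that
$\nu^{-1}\le\exp(\beta^TZ_j)\le\nu$ on $\cG$.

Each $\psi_r$ is nonincreasing in $h$, its derivative being minus a variance (as
in Lemma 1 of ZGH). Thus $G$ is concave with $G(0)=0$ and $G'=\psi_0$, so that
$$
h\psi_0(h;\theta)\le G(h;\theta),\qquad G(\nu h;\theta)\le\nu G(h;\theta).
$$
Condition 4 gives the following bounds for $r\le m$, on any bounded range of $h$
and uniformly in $\theta$: $\phi_r\ge c$ and $\psi_r\ge c$; $G$ and $\dot G$ are
bounded; and the derivatives of $\log\phi_r$ in $(h,\theta)$ up to order three
are bounded by $Kh^{-K}$.

Next, $\{1-\phi_0(h;\theta)\}^{1/2}$ is the $L_2(0,h)$ norm of
$\phi_1(\cdot;\theta)^{1/2}$. Hence Condition 5 with $r=1$, with the triangle and
Cauchy--Schwarz inequalities, gives on bounded ranges of $h$
\begin{equation}\label{Gth}
\begin{gathered}
|G(h;\theta)-G(h)|\le K\{|\theta-\theta^\circ|G(h)^{1/2}+|\theta-\theta^\circ|^2\},\\
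\dot G(h)=o(G(h)^{1/2})\quad\mbox{as }h\downarrow0 .
\end{gathered}
\end{equation}

Put $G_j(x;\gamma)=G(xe^{\beta^TZ_j};\theta)$. Our first lemma replaces the
Lipschitz argument of ZGH, which needs moments, by a comparison argument.

\head{Lemma 1} Fix $\gamma$ and $0\le s<t\le\tau$. Let $\Lambda^\#$ be continuous
and nondecreasing on $[s,t]$ with $\Lambda^\#(s)=\tL(s,\gamma)$. Let
$\bar\Lambda=\tL(\cdot,\gamma)\wedge K$, where $K>\Lambda^\#(t)$, and let
$\Delta$ be the oscillation over $[s,t]$ of
$$
B(u)=\Pn\sum_j\Big\{N_j(u)-\int_s^uY_j\,dG_j(\Lambda^\#;\gamma)\Big\}.
$$
Then
$\Pn\sum_jY_j(t)\,|G_j(\bar\Lambda(t);\gamma)-G_j(\Lambda^\#(t);\gamma)|\le\Delta+n^{-1}$.

\head{Proof} Let $D_j=G_j(\bar\Lambda;\gamma)-G_j(\Lambda^\#;\gamma)$. All the
$D_j$ have the sign of $\bar\Lambda-\Lambda^\#$, which is right-continuous and
jumps only upward. By (\ref{rec}), for $s\le u\le t$,
\begin{equation}\label{cmp}
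\Pn\sum_jY_j(u)\{D_j(T_j\wedge t)-D_j(u)\}\le B(t)-B(u),
\end{equation}
with equality if $\bar\Lambda(t)<K$.

If $\bar\Lambda(t)<\Lambda^\#(t)$, let $u$ be the last time in $[s,t]$ at which
$\bar\Lambda\ge\Lambda^\#$. Then $D_j(u)=0$ and $D_j\le0$ on $[u,t]$. Dropping
the terms with $T_j<t$ from the equality (\ref{cmp}) gives the bound $\Delta$.

If $\bar\Lambda(t)>\Lambda^\#(t)$, let $u$ be the supremum of the times in
$[s,t]$ at which $\bar\Lambda\le\Lambda^\#$. Then $D_j\ge0$ on $[u,t]$, and
either $D_j(u)=0$ or $D_j(u-)\le0$. In both cases (\ref{rec}) gives
$\Pn\sum_jY_j(u)D_j(u)\le n^{-1}$. The bound again follows from (\ref{cmp}).

\head{Lemma 2} Let
$M_n(t)=\sup_{s\le t}|\Pn\sum_j\{N_j(s)-G_j(T_j\wedge s;\gamma^\circ)\}|$. Then
$\E M_n(t)^2\le KG(t)/n$. For all $\gamma\in\cG$ and $t\le\tau$, with
$d=|\gamma-\gamma^\circ|$ and $\bar\Lambda=\tL(\cdot,\gamma)\wedge(\tau+1)$,
\begin{equation}\label{loc}
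\Pn\sum_jY_j(t)|G_j(\bar\Lambda(t);\gamma)-G_j(t;\gamma)|
\le K\{M_n(t)+d\,G(t)^{1/2}+d^2+n^{-1}\}.
\end{equation}
If $\Pn\sum_jY_j(\tau)\ge c$, then
\begin{equation}\label{glob}
\sup_{t\le\tau}|\tL(t,\gamma)-t|\le K\{M_n(\tau)+d+n^{-1}\}
\end{equation}
whenever the right side is less than one.

\head{Proof} For each $j$, the process $N_j(s)-G_j(T_j\wedge s;\gamma^\circ)$ is
a martingale in the filtration of member $j$ alone, with variance
$\E N_j(s)\le\nu G(s)$. Doob's inequality, applied for each $j$ separately, bounds
$M_n$. By (\ref{Gth}) and concavity,
$|G_j(s;\gamma)-G_j(s;\gamma^\circ)|\le K\{d\,G(t)^{1/2}+d^2\}$ for $s\le t$. So
Lemma 1 with $\Lambda^\#(u)=u$ gives (\ref{loc}). Since $\psi_0\ge c$, this
yields (\ref{glob}) for $\bar\Lambda$. If the bound is less than one, then
$\bar\Lambda=\tL$.

\medskip
We shall use the {\it extended data} $(\cD,T^0_1\wedge\tau',\dots,T^0_J\wedge\tau')$,
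where $\tau'=\tau+1$ and the baseline is continued by $\Lambda^\circ(t)=t$. The
observations are a function of the extended data. Differentiability in quadratic
mean (DQM) is preserved on passing to a function of the data, the score being
replaced by its conditional expectation (van der Vaart, 1998, Lemma 25.34).

For the extended data, take as reference measure the law of $\cD$ times, in each
coordinate, Lebesgue measure on $(0,\tau')$ plus a unit mass at $\tau'$. When
$\Lambda=\Lambda^\circ$, the root density is
$$
q_\gamma(t_1,\dots,t_J)=\Big\{\phi_N\Big(\sum_je^{\beta^TZ_j}t_j;\theta\Big)
\prod_{t_j<\tau'}e^{\beta^TZ_j}\Big\}^{1/2},\qquad N=\#\{j:t_j<\tau'\}.
$$

\head{Lemma 3} The map $\gamma\mapsto q_\gamma$ is differentiable in $L_2$ at
$\gamma^\circ$. Consequently $(g,0)\in\cV$ for every $g$.

\head{Proof} First fix $\beta=\beta^\circ$. On $\{\sum\rho_jt_j\ge\nu^{-1}\}$,
differentiability in $\theta$ follows from Condition 4. On the complement $N=J$,
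and the image of $\prod\rho_j\,dt_j$ under $h=\sum\rho_jt_j$ is
$h^{J-1}dh/(J-1)!$. So Condition 5 applies there.

It remains to see that $\partial q_\gamma/\partial\beta$ is $L_2$-continuous at
$\gamma^\circ$. It is pointwise continuous. The $\beta$-score is a conditional
expectation of $\sum_jZ_j\{I(t_j<\tau')-We^{\beta^TZ_j}t_j\}$, and
$We^{\beta^TZ_j}t_j$ is bounded by a unit exponential variable. The score
therefore has a uniformly bounded fourth moment, and
$\int_B|\partial q_\gamma/\partial\beta|^2\le K(\int_Bq_\gamma^2)^{1/2}$ for every
set $B$. The theorems of Scheff\'e and Vitali complete the proof.

\medskip
For $s=(s_1,\dots,s_J)$ put $H(s)=\sum_j\rho_js_j$ and
$$
u_v(s)=g_\theta^T\dot G(H(s))+\psi_0(H(s))\sum_j\rho_j\{A(s_j)+g_\beta^TZ_js_j\}.
$$
Write $u_v[t]=u_v(t,\dots,t)$. Differentiating
$\Pr(T^0>s\mid\cD)=\phi_0(H(s))$ in the direction $v$ gives
\begin{equation}\label{id}
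\E\{S_vI(T^0>s)\mid\cD\}=-\phi_0(H(s))\,u_v(s),\qquad 0<s\le C .
\end{equation}
Differentiation under the integral is legitimate for bounded $a$, because $H$ is
bounded away from zero on $\{T^0>s\}$. General $a$ follow by approximation.

If $\E S_v^2<\infty$, letting $s\to0$ in (\ref{id}) shows that
$\E(S_v\mid\cD)=-\lim_{t\downarrow0}R\psi_0(Rt)A(t)$. Hence
\begin{equation}\label{char}
v\in\cV\iff \E S_v^2<\infty\ \mbox{ and }\ \E(S_v\mid\cD)=0 .
\end{equation}
For $v\in\cV$ we have $A(0+)=0$, and (\ref{id}) extends to $s$ with some, but not
all, coordinates equal to zero.

We now describe the information in the families that are intact at a small time
$\eps$. Put $\xi=I(\sigma>\eps)$ and
$$
S_{v,\eps}=\xi\{S_v+u_v[\eps]\}=\xi\{S_v-\E(S_v\mid\cD,\sigma>\eps)\}.
$$
This is the score of the conditional likelihood. It involves $A$ only on
$[\eps,\tau]$. For $\zeta=(\gamma,x,x_1,\dots,x_J)$ let
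$$
L(\zeta)=\xi\Big[\sum_j\delta_j\beta^TZ_j+\log\phi_N\Big(\sum_je^{\beta^TZ_j}x_j;\theta\Big)
+G\Big(x\sum_je^{\beta^TZ_j};\theta\Big)\Big].
$$
When no argument is shown, $L'$ and $L''$ are evaluated at
$\zeta^\circ=(\gamma^\circ,\eps,T_1,\dots,T_J)$. Put
$$
\zeta_v=(g,A(\eps),A(T_1),\dots,A(T_J)),\qquad \bY(t)=(0,0,Y_1(t),\dots,Y_J(t)),
$$
and
$$
y(t)=-\E\{L'\bY(t)\}=\E\Big\{\xi W\sum_j\rho_jY_j(t)\Big\}.
$$
On $(\eps,\tau]$ we have $y(t)\,dt=\E\{\xi\sum_jdN_j(t)\}$, and
$c\le y\le K\eps^{-K}$ for small $\eps$. The first two derivatives of the
conditional likelihood give
\begin{equation}\label{info}
S_{v,\eps}=\xi\sum_j\delta_ja(T_j)+L'\zeta_v,\qquad
\E S_{v,\eps}S_{w,\eps}=\int_\eps^\tau a_va_w\,y\,dt-\E(\zeta_v^TL''\zeta_w).
\end{equation}
Finally, define
$$
\kappa(\eps)=\E\sum_jY_j(\eps)\rho_j\psi_0(\rho_j\eps),\qquad
\omega(\eps)=\kappa(\eps)^2/G(\eps),\qquad
|v|_\eps=|g|+\sup_{[\eps,\tau]}|A|,
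$$
$$
Q_\eps(v,w)=\E S_{v,\eps}S_{w,\eps}+\omega(\eps)A_v(\eps)A_w(\eps).
$$
Since $R\psi_0(R\eps)\le\sum_j\rho_j\psi_0(\rho_j\eps)$, we have, as $\eps\to0$,
\begin{equation}\label{flux}
\E\{\xi R\psi_0(R\eps)\}\le\kappa(\eps),\qquad
\E\,\xi|u_v[\eps]|\le\kappa(\eps)|A(\eps)|+o(1)|g| .
\end{equation}

The next lemma shows that $Q_\eps$ converges to the full information form. Parts
(a) and (b) follow the pattern of Mosco (1994). The weight $\omega$ is small
enough for (a) and large enough for (b).

\head{Lemma 4}
\begin{enumerate}
\item[(a)] If $v\in\cV$, then $S_{v,\eps}\to S_v$ in $L_2$ and
$\omega(\eps)A(\eps)^2\to0$ as $\eps\to0$.
\item[(b)] Let $\eps_n\to0$, and let $v_n=(g_n,A_n)$ be directions on
$[\eps_n,\tau]$ with $Q_{\eps_n}(v_n,v_n)+|g_n|^2$ bounded. Then there is
$v=(g,A)\in\cV$ such that, along a subsequence, $g_n\to g$, $A_n\to A$ locally
uniformly on $(0,\tau]$, and $S_{v_n,\eps_n}\to S_v$ weakly in $L_2$.
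\item[(c)] Condition 7 holds if and only if $v\in\cV$ and $S_v=0$ imply $g=0$. In
that case $|v|_\eps^2\le KQ_\eps(v,v)$ for all $v$ and all small $\eps$.
\end{enumerate}

\head{Proof} (a) On $\{\min_jC_j>\eps\}$, (\ref{id}) and (\ref{char}) give
$$\phi_0(R\eps)u_v[\eps]=\E\{S_vI(\sigma\le\eps)\mid\cD\}.$$
The right side tends to zero in $L_2$ because $\sigma>0$ a.s. This proves the
first assertion. Next apply (\ref{id}) with $s_j=\eps$ and the other coordinates
zero. On $\{C_j\ge\eps\}$ we obtain
$$
\phi_0(\rho_j\eps)\big[g_\theta^T\dot G(\rho_j\eps)
+\rho_j\psi_0(\rho_j\eps)\{A(\eps)+g_\beta^TZ_j\eps\}\big]
=\E\{S_vI(T_j^0\le\eps)\mid\cD\}.
$$
The terms in $g$ are $o(G(\eps)^{1/2})$, by (\ref{Gth}) and $h\psi_0\le G$. So is
the $L_1$ norm of the right side, by the Cauchy--Schwarz inequality and
$\Pr(T_j^0\le\eps)\le\nu G(\eps)$. Integrating and summing over $j$ gives
$\kappa(\eps)|A(\eps)|=o(G(\eps)^{1/2})$.

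(b) We first show that, for all $v$ and all small $\eps$,
\begin{equation}\label{sup}
|v|_\eps^2\le K\{Q_\eps(v,v)+|g|^2\}.
\end{equation}
Choose $j$ so that the event $\{C_j=\tau,\ \min_kC_k>\eps\}$ has probability at
least $c$ for small $\eps$. Let $s$ have $j$th coordinate $t\in[\eps,\tau]$ and
all other coordinates $\eps$. On this event, (\ref{id}) gives
$$
\E\{S_{v,\eps}I(T^0>s)\mid\cD\}=-\phi_0(H(s))\{u_v(s)-u_v[\eps]\}.
$$
Also, since $H(s)\ge R\eps$,
$$
\rho_j\psi_0(H(s))|A(t)|\le|u_v(s)-u_v[\eps]|+R\psi_0(R\eps)|A(\eps)|+K|g| .
$$
Integrate over the event, on which $\E(\xi\mid\cD)\ge c$, and use (\ref{flux}).
The result is
$|A(t)|\le K\{\E|S_{v,\eps}|+\kappa(\eps)|A(\eps)|+|g|\}$, which implies
(\ref{sup}).

Now fix a small $t>0$. For $\eps_n<t$, the variable $S_{v_n,t}$ is obtained from
$S_{v_n,\eps_n}$ by restricting to $\{\sigma>t\}$ and subtracting a conditional
mean. Hence $\E S_{v_n,t}^2\le\E S_{v_n,\eps_n}^2$. By (\ref{info}) with threshold
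$t$, and by (\ref{sup}), $\int_t^\tau a_n^2$ is bounded in $n$. Along a diagonal
subsequence, therefore, $g_n\to g$, $A_n\to A$ locally uniformly, $a_n\to a$
weakly in each $L_2[t,\tau]$, and $S_{v_n,\eps_n}$ has a weak limit $\bar S$.

Then $I(\sigma>t)S_{v_n}\to I(\sigma>t)S_v$ weakly. By (\ref{flux}),
$$
\E\,I(\sigma>t)|S_{v_n,\eps_n}-S_{v_n}|
\le\{G(\eps_n)Q_{\eps_n}(v_n,v_n)\}^{1/2}+o(1)\to0 .
$$
As $t$ is arbitrary, $\bar S=S_v$. The property $\E(S_{v_n,\eps_n}\mid\cD)=0$
passes to the weak limit, so $v\in\cV$ by (\ref{char}).

(c) Condition 7 clearly implies the stated property. Assume that property. By
(b), there can be no sequence with $\eps_n\to0$, $|g_n|=1$ and
$Q_{\eps_n}(v_n,v_n)\to0$. Thus $|g|^2\le KQ_\eps(v,v)$ for small $\eps$. With
(\ref{sup}) this gives the bound on $|v|_\eps$, and with (a) it gives Condition 7.

\subsection{Consistency}

We prove Part A. Its second assertion follows from Lemma 2, so let $\tg$ be the
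minimizer of (\ref{crit}).

Both arguments of $G$ in (\ref{res}) are at least $\Lambda(s_j)/\nu$, and
$h\psi_0(h;\theta)\le G(h;\theta)$. Because of the factor $\Lambda(s_j)$, it
follows that $e$ is bounded and uniformly Lipschitz in $\gamma$ and in the values
of $\Lambda$, over nondecreasing $\Lambda$ with values in $[0,K]$. These functions
$e$ are obtained by Lipschitz operations from orthant indicators, a smooth
parametric class, and bounded monotone functions of $T_j$. They therefore form a
Donsker class (van der Vaart and Wellner, 1996, Theorems 2.7.5 and 2.10.6).

Let $\bar e$ denote the expectation of $e$ at fixed arguments. It vanishes at the
true parameters. Hence, by Lemma 2, the criterion (\ref{crit}) is $O_p(n^{-1/2})$
at $\gamma^\circ$, and so also at $\tg$. Therefore
\begin{equation}\label{small}
\tL(\tau,\tg)=O_p(1),\qquad
\sup_\iota|\bar e(\iota;\tg,\tL(\cdot,\tg))|=O_p(n^{-1/2}).
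\end{equation}
Let $s^{j,t}$ denote $s$ with its $j$th coordinate replaced by $t$. Then
$\bar e(\iota;\gamma,\Lambda)=-\Lambda(s_j)\,\mathcal T_\iota f_{\gamma,\Lambda}$,
where
\begin{align*}
f_{\gamma,\Lambda}(s)&=G\Big(\sum_ke^{\beta^TZ_k}\Lambda(s_k);\theta\Big)-G(H(s)),\\
\mathcal T_\iota f&=\E\big[I(J=l,Z\le z,T>s)\{f(s^{j,T_j\wedge t})-f(s)\}\big].
\end{align*}

Let $\cO=\{s>0:\Pr(C>s\mid J,Z)>0\}$. This set is open, and it is closed under
decreasing any coordinate. Almost surely it contains every $s$ with $0<s<C$. We
use the following fact.

\medskip
\noindent{\it If $f=f(s;J,Z)$ is continuous in $s$, is bounded for $s$ in compact
subsets of $(0,\tau]^J$, and satisfies $\mathcal T_\iota f=0$ for all $\iota$,
then $f$ is constant on $\cO$ for almost every $(J,Z)$.}

\medskip
\noindent
To see this, note that for almost every $(J,Z)$ the conditional expectation given
$(J,Z)$ vanishes for all rational $s$ and $t$, and hence for all $t$. With
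$k(t)=f(s^{j,t})-f(s)$, this says that
$$
k(t)\Pr(T>s,T_j\ge t\mid J,Z)=-\E\{k(T_j)I(T>s,T_j<t)\mid J,Z\}.
$$
Gronwall's inequality gives $k(t)=0$ as long as $s^{j,t}\in\cO$. By continuity,
$f$ is constant along all coordinate lines in $\cO$. Any two points of $\cO$ are
joined by such lines through their componentwise minimum, so the fact follows.

Suppose now that $n^{1/2}d_n$ is not tight, where $d_n=|\tg-\gamma^\circ|$. Along
a subsequence we can then select one sample of each size such that
$n^{1/2}d_n\to\infty$, the bounds (\ref{small}) and $M_n(\tau)=O(n^{-1/2})$ hold
with fixed constants, and the uniform laws of large numbers used below hold. We
argue along this deterministic sequence and write $\tL=\tL(\cdot,\tg)$.

First we show that $d_n\to0$ along a further subsequence. Put
$\bar N=\Pn\sum_jN_j$. By (\ref{rec}), for $s<t$,
$$
c\{\tL(t)-\tL(s)\}\le\bar N(t)-\bar N(s),\qquad
\bar N(t)\le mG(\nu\tL(t);\tilde\theta).
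$$
So we may assume that $\tg\to\gamma$ and that $\tL$ converges uniformly to a
continuous $\Lambda$, with $\Lambda(0)=0$ and $\Lambda>0$ on $(0,\tau]$. By
(\ref{small}) and the fact above, $f_{\gamma,\Lambda}$ is constant on $\cO$.
Letting $s\to0$ shows that the constant is zero. The joint survival function
under $(\gamma,\Lambda)$ thus agrees with the true one for all $0\le s\le C$.
These values determine the law of the observations given $\cD$, so
$\gamma=\gamma^\circ$ by Condition 6.

Next put $g_n=(\tg-\gamma^\circ)/d_n$ and $A_n(t)=\{\tL(t)-t\}/d_n$. By
(\ref{glob}) the $A_n$ are uniformly bounded. For $0<s_0\le s<t$, apply Lemma 1
with $\Lambda^\#(u)=\tL(s)+u-s$. Since $\psi_0$ is smooth away from zero,
$\Delta\le2M_n(\tau)+K(s_0)d_n(t-s)$. Hence
$$|A_n(t)-A_n(s)|\le K(s_0)(t-s)+o(1).$$
We may thus assume that $g_n\to g$ with $|g|=1$, and that $A_n$ converges locally
uniformly on $(0,\tau]$ to a locally Lipschitz function $A$.

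With $v=(g,A)$, we have $f_{\tg,\tL}/d_n\to u_v$ locally uniformly. By
(\ref{small}), $\mathcal T_\iota u_v=0$ for all $\iota$, so $u_v$ is constant on
$\cO$. Dividing (\ref{loc}) by $d_n$ and passing to the limit gives
$\kappa(t)|A(t)|\le KG(t)^{1/2}$. By (\ref{flux}),
$\E\,I(\sigma>t)|u_v[t]|\to0$ as $t\downarrow0$, so the constant is zero.

The left side of (\ref{id}) now vanishes for all $0<s\le C$. Given $\cD$, the
events $\{T^0>s\}$ form a $\pi$-system that generates the observations. Hence
$S_v=0$ a.s., and $v\in\cV$ by (\ref{char}). Since $|g|=1$, this contradicts
Condition 7 and proves Part A.

\subsection{Asymptotic Normality}

We prove Part B. Put $\eps=t_n$ and $\omega=\omega(\eps)$. Write $X_n=\tO(r_n)$
if $X_n=O_p(n^\alpha r_n)$ for every $\alpha>0$. By (\ref{tn}), every power of
$1/\eps$ is $\tO(1)$. In particular, $y$, $\omega$ and the derivatives of $L$ up
to order three near $\zeta^\circ$ are $\tO(1)$.

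It suffices to treat a linear functional
$$
\chi(g,A)=\lambda_0^Tg+\sum_{l\ge1}\lambda_lA(t^{(l)})
$$
involving finitely many fixed times $t^{(l)}\in(0,\tau]$. Put
$\lambda(t)=\sum_{l\ge1}\lambda_lI(t\le t^{(l)})$,
$\chi[\eta]=\chi(\gamma,\Lambda_\eta)$ and
$\chi^\circ=\chi(\gamma^\circ,\Lambda^\circ)$.

\step{Step I}
We identify the influence function. By Lemma 4(c) and (\ref{info}), the directions
on $[\eps,\tau]$ form a Hilbert space under $Q_\eps$, on which $\chi$ has norm at
most $K$. Let $v_n=(g_n,A_n)$ satisfy $Q_\eps(v_n,\cdot)=\chi$. Then
$Q_\eps(v_n,v_n)=\chi(v_n)$ and $|v_n|_\eps$ are bounded.

Let $v_\chi\in\cV$ be a subsequential limit given by Lemma 4(b), and put
$S_\chi=S_{v_\chi}$. Lemma 4(a) lets us pass to the limit in
$Q_\eps(v_n,w)=\chi(w)$, which gives
\begin{equation}\label{riesz}
\E S_\chi S_w=\chi(w)\qquad\mbox{for all }w\in\cV .
\end{equation}
This determines $S_\chi$ uniquely among the scores of $\cV$. Moreover
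$Q_\eps(v_n,v_n)=\chi(v_n)\to\chi(v_\chi)=\E S_\chi^2$. Together with the weak
convergence, this implies, along the whole sequence,
\begin{equation}\label{conv}
\E(S_{v_n,\eps}-S_\chi)^2\to0,\qquad\omega A_n(\eps)^2\to0,\qquad
\chi(v_n)\to\E S_\chi^2 .
\end{equation}
Testing $Q_\eps(v_n,\cdot)=\chi$ on directions with $g=0$ and $A(\eps)=0$ shows,
by (\ref{info}), that a version of $a_n$ satisfies
\begin{equation}\label{euler}
a_n(t)y(t)-\E\{\zeta_{v_n}^TL''\bY(t)\}=\lambda(t),\qquad\eps<t\le\tau .
\end{equation}
In particular $\sup|a_n|=\tO(1)$.

\step{Step II}
We expand around the reference point $\eta^*=(\gamma^\circ,\eps,(b_k^*))$, where
$e^{-b_k^*}=ny(\tau_k)$. Put $\Lambda^*=\Lambda_{\eta^*}$ and
$D(t)=\Lambda^*(t)-t$. The corresponding argument of $L$ is
$\zeta^*=\zeta^\circ+\int\bY\,dD$. Integrals are over $(\eps,\tau]$ unless other
limits are shown.

Suppose that $f_n$ is a nonrandom function of one family's data with
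$\sup|f_n|=\tO(1)$. The maximal inequality for VC classes (van der Vaart and
Wellner, 1996, Theorem 2.14.1) gives
\begin{equation}\label{vc}
\sup_{s,t}|(\Pn-\E)f_nY_j(s)Y_k(t)|=\tO(n^{-1/2}),
\end{equation}
and likewise with indicators $I(T_j\le t)$. Now $dD$ is $(\Pn-\E)$ applied to the
measure $\xi\sum_jdN_j/y$. So, for nonrandom functions $k_n$ with
$\sup|k_n|=\tO(1)$,
\begin{equation}\label{D}
\sup_t\Big|\int_\eps^tk_n\,dD\Big|=\tO(n^{-1/2}).
\end{equation}

Identify an increment $w=(g_w,A_w(\eps),(a_w(\tau_k)))$ of $\eta$ with the pair
$(g_w,A_w)$, where $A_w(t)=A_w(\eps)+\int_\eps^ta_w\,d\Lambda^*$. This defines
$\zeta_w$, $|w|_\eps$ and $\chi(w)$. Let $\|w\|_\infty$ be the maximum norm, and
for $p=1,2$ let
$$
\|w\|_p^p=|g_w|^p+|A_w(\eps)|^p+n^{-1}\sum_k|a_w(\tau_k)|^p .
$$
Up to constants, $|w|_\eps\le\|w\|_1\le\|w\|_2\le\|w\|_\infty$.

By Lemma 2 and (\ref{vc}),
\begin{equation}\label{start}
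\|\tilde\eta-\eta^*\|_\infty=\tO(n^{-1/2}),\qquad
\hat\omega-\omega=\tO(n^{-1/2}),\qquad
\omega^{1/2}|\tilde x-\eps|=O_p(n^{-1/2}).
\end{equation}
For the last bound take $t=\eps$ and $\gamma=\tg$ in (\ref{loc}). The left side
is $|\tilde x-\eps|\,\kappa(\eps)\{1+o_p(1)\}$, and the right side is
$O_p(\{G(\eps)/n\}^{1/2})$.

Let $y^*(t)=-\Pn L'(\zeta^*)\bY(t)$. Uniformly in $t$, $y^*=y+\tO(n^{-1/2})$. At
$\eta^*$ we have $n\,\partial\ell/\partial b_k=1-y^*(\tau_k)/y(\tau_k)$. The
derivatives in $(\gamma,x)$ are averages of mean-zero scores, up to
$\tO(n^{-1/2})$. Hence
\begin{equation}\label{grad}
|\ell'(\eta^*)w|\le\tO(n^{-1/2})\|w\|_1 .
\end{equation}
The bilinear form $Q^*=-\ell''(\eta^*)$ is
$$
Q^*(v,w)=\int a_va_w\,y^*d\Lambda^*-\Pn\{\zeta_v^TL''(\zeta^*)\zeta_w\}
+\hat\omega A_v(\eps)A_w(\eps).
$$
Let $w_0$ be the direction $(g_w,A)$ with $A\equiv A_w(\eps)$, so that
$\zeta_w=\zeta_{w_0}+\int\bY a_w\,d\Lambda^*$. Inserting this and using
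(\ref{vc}), we get, uniformly in $v$ and $w$,
\begin{align}
Q^*(v,w)={}&\int a_va_w\,y\,d\Lambda^*-\E(\zeta_v^TL''\zeta_w)
+\omega A_v(\eps)A_w(\eps)\notag\\
&+\tO(n^{-1/2})\Big\{\int|a_va_w|\,d\Lambda^*+\|v\|_1\|w\|_1\Big\}.\label{hess}
\end{align}
Here $A_v$ and $A_w$ are held fixed in the expectation.

\step{Step III}
We show that, uniformly in $w$,
\begin{equation}\label{inv}
\|w\|_\infty\le\tO(1)\sup\{|Q^*(w,w')|:\ \|w'\|_1\le1\}.
\end{equation}
Divide $(\eps,\tau]$ into $\lceil n^{1/4}\rceil$ equal cells $U$. Define a
continuous direction $\bar w=(g_w,\bar A)$ by requiring that $\bar A=A_w$ at the
endpoints of the cells, and that $\bar a\,y$ be constant on each cell. By the
Cauchy--Schwarz inequality and (\ref{D}),
$$
\int_U\bar a^2y\,dt=\frac{(\int_Ua_w\,d\Lambda^*)^2}{\int_Uy^{-1}dt}
\le\frac{\int_Uy^{-1}d\Lambda^*}{\int_Uy^{-1}dt}\int_Ua_w^2y\,d\Lambda^*
=\{1+\tO(n^{-1/4})\}\int_Ua_w^2y\,d\Lambda^* .
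$$
In the same way, $\sup|\bar A-A_w|\le\tO(n^{-1/8})\|w\|_2$. Thus (\ref{hess}),
(\ref{info}) and Lemma 4(c) give
$$
Q^*(w,w)\ge Q_\eps(\bar w,\bar w)-\tO(n^{-1/8})\|w\|_2^2
\ge c|w|_\eps^2-\tO(n^{-1/8})\|w\|_2^2 .
$$
Since $y\,d\Lambda^*$ puts mass $1/n$ at each $\tau_k$, (\ref{hess}) also gives
$$
Q^*(w,w)\ge\{1-o_p(1)\}\|w\|_2^2-K\eps^{-K}|w|_\eps^2 .
$$
Add $K\eps^{-K}/c$ times the first inequality to the second. With probability
tending to one, this yields $\|w\|_2^2\le\tO(1)Q^*(w,w)$ for all $w$.

Suppose that the supremum in (\ref{inv}) is at most one. Then
$Q^*(w,w)\le\|w\|_1$, so $\|w\|_2=\tO(1)$. Take for $w'$ the $k$th jump coordinate
vector multiplied by $n$. Then $\|w'\|_1=1$, and (\ref{hess}) gives
$Q^*(w,w')=a_w(\tau_k)\{1+o_p(1)\}+\tO(1)$ uniformly in $k$. This proves
(\ref{inv}).

Within $\|\cdot\|_\infty$-distance $n^{-1/4}$ of $\eta^*$, all the jumps of
$\Lambda_\eta$ are at most $K/n$. The chain rule then bounds the third derivative
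of $\ell$ by $\tO(1)\|w\|_1\|w'\|_\infty\|w''\|_\infty$. By (\ref{start}),
\begin{equation}\label{close}
|\ell''(\tilde\eta)(w,w')+Q^*(w,w')|\le\tO(n^{-1/2})\|w\|_\infty\|w'\|_1 ,
\end{equation}
so (\ref{inv}) also holds for $-\ell''(\tilde\eta)$. In particular, this matrix
is invertible with probability tending to one. A Taylor expansion of $\ell'$
around $\tilde\eta$, together with (\ref{newton}), gives
$$
-\ell''(\tilde\eta)(\hat\eta-\eta^*,w)=\ell'(\eta^*)w+\tO(n^{-1})\|w\|_1 .
$$
With (\ref{grad}), (\ref{inv}) and (\ref{close}), we conclude that
\begin{equation}\label{lin}
\|\hat\eta-\eta^*\|_\infty=\tO(n^{-1/2}),\qquad
Q^*(\hat\eta-\eta^*,w)=\ell'(\eta^*)w+\tO(n^{-1})\|w\|_1 .
\end{equation}

\step{Step IV}
Let $v_n^*=(g_n,A_n(\eps),(a_n(\tau_k)))$. Then
$\zeta_{v_n^*}-\zeta_{v_n}=\int\bY a_n\,dD=\tO(n^{-1/2})$. By (\ref{hess}) and
(\ref{euler}),
\begin{align}
Q^*(v_n^*,w)&=Q_\eps(v_n,w_0)+\int\lambda a_w\,d\Lambda^*+\tO(n^{-1/2})\|w\|_1\notag\\
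&=\chi(w)+\tO(n^{-1/2})\|w\|_1 .\label{dual}
\end{align}
Taking $w=\hat\eta-\eta^*$ and using (\ref{lin}), we find
$$
\chi[\hat\eta]-\chi[\eta^*]=\chi(\hat\eta-\eta^*)+\tO(n^{-1})
=\ell'(\eta^*)v_n^*+\tO(n^{-1}).
$$
Now expand $L'(\zeta^*)\zeta_{v_n^*}$ around $L'\zeta_{v_n}$. With
$f_t=a_n(t)L'\bY(t)+\zeta_{v_n}^TL''\bY(t)$, this gives
$$
\ell'(\eta^*)v_n^*=\Pn S_{v_n,\eps}+\int\Pn f_t\,dD(t)
+\hat\omega(\tilde x-\eps)A_n(\eps)+\tO(n^{-1}).
$$
By (\ref{euler}), $\E f_t=-\lambda(t)$, and
$\int\lambda\,dD=\chi[\eta^*]-\chi^\circ$. The remainder
$\int(\Pn-\E)f_t\,dD(t)$ is a V-statistic of order two. Its kernel is $\tO(1)$
and has mean zero in each argument, so the remainder is $\tO(n^{-1})$. Finally, by
(\ref{conv}) and (\ref{start}),
$$
|\hat\omega(\tilde x-\eps)A_n(\eps)|
=\{1+o_p(1)\}\cdot\omega^{1/2}|\tilde x-\eps|\cdot\omega^{1/2}|A_n(\eps)|
=o_p(n^{-1/2}).
$$
Collecting terms and using (\ref{conv}) once more, we arrive at
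\begin{equation}\label{al}
n^{1/2}(\chi[\hat\eta]-\chi^\circ)=n^{1/2}\Pn S_\chi+o_p(1).
\end{equation}

\step{Step V}
Asymptotic normality follows from (\ref{al}). If $\chi(v)=\lambda_0^Tg$, then
(\ref{riesz}) gives
$$
\E S_\chi^2=\sup_{v\in\cV}\{2\lambda_0^Tg-\E S_v^2\}=\lambda_0^T\cI^{-1}\lambda_0 .
$$
For the variance estimator, let $\tilde\chi$ be the derivative of $\chi[\eta]$ at
$\tilde\eta$. Then $\tilde\chi(w)=\chi(w)+\tO(n^{-1/2})\|w\|_1$. The delta method
estimate is $\tilde\chi(\hat w)$, where
$-\ell''(\tilde\eta)(\hat w,\cdot)=\tilde\chi$. By Step III,
$\|\hat w\|_\infty=\tO(1)$. Hence (\ref{dual}) and (\ref{close}) give
$$
\tilde\chi(\hat w)=Q^*(v_n^*,\hat w)+o_p(1)=\tilde\chi(v_n^*)+o_p(1)
=\chi(v_n)+o_p(1).
$$
By (\ref{conv}) this tends to $\E S_\chi^2$, which completes the proof of Part B.

\subsection{Efficiency}

To prove Part C we must show that the scores of $\cV$ come from submodels. This
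needs an argument, because $a$ may be unbounded near zero and $t+\alpha A(t)$ need
not be increasing. We use the flow of the vector field $A$ instead.

\head{Lemma 5} Assume Conditions 1--5 and 8. Let $v=(g,A)\in\cV$, with $A$
continuously differentiable on $(0,\tau]$. Then there is a path
$(\gamma^\circ+\alpha g,\Lambda_\alpha)$ in the model that is DQM at $\alpha=0$
with score $S_v$, and such that $\Lambda_\alpha(t)=t+\alpha A(t)+o(\alpha)$ for
every $t>0$.

\head{Proof} By Lemma 3, $(0,A)\in\cV$. Extend $A$ to a continuously
differentiable function on $(0,\tau']$ that vanishes near $\tau'$. Let $S^+$ be
the score of $(0,A)$ computed from the extended data, that is, with all censoring
times equal to $\tau'$.

We first show that $S^+\in L_2$. Suppose that the second alternative of Condition
8 holds, and consider the event $\{\min_jC_j>t_0\}$. If all members fail by $t_0$,
then $S^+=S_{(0,A)}$. Otherwise $H\ge t_0/\nu$ in both scores, and their
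difference is bounded. Therefore
$$c\,\E(S^+)^2\le\E\{(S^+)^2I(\min_jC_j>t_0)\}<\infty .$$
Suppose instead that $\E W<\infty$, and fix a typical value of $\cD$. By
(\ref{id}), for $t\le C_1$,
$$
U(t):=\rho_1\phi_1(\rho_1t)A(t)=\E\{S_{(0,A)}I(T_1^0\le t)\mid\cD\}.
$$
Since $T_1^0$ has a bounded density, $U(0)=0$ and $U'\in L_2$. Since
$\phi_2(h)\le\E W/h$, we have $|a|\le K(|U'|+|U|/t)$. Hardy's inequality gives
$a\in L_2(0,\tau')$. Now $S^+$ is a conditional expectation of the martingale
integral $\sum_j\int a\,(dN_j-W\rho_jY_j\,dt)$, so $\E(S^+)^2\le K\int a^2$. (This
argument applies to every direction in $\cV$. It shows that bounded $a$ suffice in
the definition of $\cI$ when $\E W<\infty$.)

Put $\Pi(t)=\E\sum_jI(T_j^0\le t)$. Applying (\ref{id}) and (\ref{char}) to the
extended data gives
\begin{equation}\label{speed}
\Pi'(t)A(t)=\E\sum_jS^+I(T_j^0\le t)=o(\Pi(t)^{1/2}),\qquad t\downarrow0 .
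\end{equation}
Let $\Phi_\alpha$ be the flow defined by
$\partial_\alpha\Phi_\alpha=A(\Phi_\alpha)$ and $\Phi_0(t)=t$. A trajectory can end
only by reaching zero. Hence $\Phi_\alpha$ is an increasing diffeomorphism of an
interval $(c_\alpha,\tau']$ onto $(c_{-\alpha},\tau']$, where
$0\le c_\alpha\le|\alpha|\sup|A|$.

If $c_\alpha>0$, the trajectory from $c_\alpha$ decreases to zero within time
$|\alpha|$. By (\ref{speed}), $\Pi^{1/2}$ changes at rate $o(1)$ along it. So
$\Pi(c_\alpha)=o(\alpha^2)$. We can therefore choose $d_\alpha>c_\alpha$ with
$$\Pi(d_\alpha)+\Pi(\Phi_\alpha(d_\alpha))=o(\alpha^2).$$
Let $\Lambda_\alpha$ equal $\Phi_\alpha$ on $[d_\alpha,\tau']$ and be linear on
$[0,d_\alpha]$, with $\Lambda_\alpha(0)=0$. This function is continuous and
strictly increasing. It has the stated expansion because $d_\alpha\to0$.

For a function $f$ of the extended data, put
$$
(\mathcal U_\alpha f)(t_1,\dots,t_J)=f(\Phi_\alpha(t_1),\dots,\Phi_\alpha(t_J))
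\prod_{t_j<\tau'}\Phi_\alpha'(t_j)^{1/2}
$$
if $\min t_j>c_\alpha$, and $\mathcal U_\alpha f=0$ otherwise. By a change of
variables, $\mathcal U_\alpha$ is a contraction of $L_2$. Also
$\mathcal U_\alpha f\to f$ in $L_2$ as $\alpha\to0$. This is clear for bounded
continuous $f$ that vanish when $\min t_j$ is small, and such $f$ are dense.

Write $q=q_{\gamma^\circ}$ and $\gamma_\alpha=\gamma^\circ+\alpha g$. By Lemma 3,
$q_{\gamma_\alpha}=q+\frac12\alpha S_g^+q+o(\alpha)$ in $L_2$, where $S_g^+$ is the
extended-data score of $(g,0)$. On $B_\alpha=\{\min t_j>d_\alpha\}$, the root
density along our path is $\mathcal U_\alpha q_{\gamma_\alpha}$. Differentiation
along trajectories gives, on this set,
$$
\mathcal U_\alpha q-q=\tfrac12\int_0^\alpha\mathcal U_{\alpha'}(S^+q)\,d\alpha' .
$$
Consequently
$$
\mathcal U_\alpha q_{\gamma_\alpha}=q+\tfrac12\alpha(S^++S_g^+)q+o(\alpha)
\quad\mbox{in }L_2(B_\alpha).
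$$
The complement of $B_\alpha$ has true probability at most
$\Pi(d_\alpha)=o(\alpha^2)$. Its probability along the path is the squared norm of
$q_{\gamma_\alpha}I\{\min t_j\le\Phi_\alpha(d_\alpha)\}$. This is also
$o(\alpha^2)$, by the choice of $d_\alpha$ and the expansion of
$q_{\gamma_\alpha}$.

The path is thus DQM for the extended data, and hence for the observations. Its
score for the observations equals the pointwise derivative of the log-likelihood,
which is $S_v$. This proves the lemma.

\medskip
The directions in Lemma 5 form a linear space. Their scores are dense among the
scores of $\cV$, by the partition argument of Meyers and Serrin (1964). Indeed,
let $(g,A)\in\cV$ and $\alpha>0$. Use a smooth partition of unity to write $A$ as
a locally finite sum of pieces supported in intervals
$[2^{-k-1}\tau,2^{-k+1}\tau]\cap(0,\tau]$. Approximate the $k$th piece in the
Sobolev norm by a smooth function with slightly larger support. Away from zero the
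score is continuous in that norm. So the error $B_k$ can be made to satisfy
$$
\{\E S_{(0,B_k)}^2\}^{1/2}+\sup_t\psi_0(t/\nu)|B_k(t)|\le2^{-k}\alpha .
$$
The sum of the approximations gives a smooth direction in $\cV$ with the same $g$.
Its score is within $2\alpha$ of $S_v$.

The scores in Lemma 5 therefore form a tangent space whose closure contains
$S_\chi$. By (\ref{riesz}), $S_\chi$ represents the derivative of
$\chi(\gamma,\Lambda)$ on that space, so it is the efficient influence function.
An estimator that is asymptotically linear in the efficient influence function is
regular, and its limit law is the optimal one in the convolution theorem (van der
Vaart, 1998, Theorem 25.20 and Lemma 25.23). Part C now follows from (\ref{al}).

By Le Cam's third lemma, regularity also holds along the customary paths with
bounded $a$, whose directions lie in $\cV$. It holds under perturbations of the
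law of $\cD$ as well, because $\E(S_\chi\mid\cD)=0$.

If Condition 7 fails, the same construction gives submodels with a fixed $g\ne0$
and arbitrarily small Fisher information. The convolution theorem then excludes
regular estimators of $\gamma$.

\subsection{Proof of Theorem 2 and Examples}

The additivity argument below is in the spirit of Honor\'e (1993), who showed that
repeated spells identify the mixed proportional hazards model without a finite
mean.

Suppose that $(\gamma,\Lambda)$ is as in Condition 6. Dividing
$\Pr(T>s\mid J,Z)$ by $\Pr(C>s\mid J,Z)$ shows that $f_{\gamma,\Lambda}=0$ on
$\cO$. Define $k$ near zero by $G(k(h);\theta)=G(h)$. For almost every $(J,Z)$ and
all small $s\ge0$, we then have
$$
k\Big(\sum_j\rho_js_j\Big)=\sum_je^{\beta^TZ_j}\Lambda(s_j).
$$
Since $\Pr(J\ge2)>0$, the continuous function $k$ is additive near zero. So
$k(h)=ch$ for some $c>0$. By analyticity, $G(ch;\theta)=G(h)$ for all $h$, and
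(ii) gives $\theta=\theta^\circ$ and $c=1$. It follows that every member satisfies
$$(\beta-\beta^\circ)^TZ_j=\lim_{t\downarrow0}\log\{t/\Lambda(t)\}.$$
By (i), $\beta=\beta^\circ$. This proves Condition 6.

Next let $v\in\cV$ with $S_v=0$. By (\ref{id}), $u_v(s)=0$ for all small nonzero
$s\ge0$. That is,
$$
\frac{g_\theta^T\dot G(H(s))}{\psi_0(H(s))}=-\sum_j\rho_j\{A(s_j)+g_\beta^TZ_js_j\}.
$$
As before, $g_\theta^T\dot G/\psi_0$ is additive near zero, and hence linear. By
(iii), $g_\theta=0$. Then every member satisfies
$g_\beta^TZ_j=-\lim_{t\downarrow0}A(t)/t$, and (i) gives $g_\beta=0$. Lemma 4(c)
yields Condition 7, and Theorem 2 is proved.

\medskip
It remains to check Conditions 4 and 5, and (ii) and (iii), for the families named
in Section 3.

\head{Positive stable laws} Here $G(h;\theta)=h^\theta$, and $\Theta$ is a compact
subinterval of $(0,1)$. Induction on $r$ gives
$$
h^r\phi_r(h;\theta)=e^{-h^\theta}\sum_{l=1}^rc_{rl}(\theta)h^{l\theta},\qquad
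c_{11}=\theta,\quad c_{r+1,l}=\theta c_{r,l-1}+(r-l\theta)c_{rl}.
$$
The coefficients are polynomials in $\theta$ that are positive on $\Theta$. This
gives Condition 4. It also bounds the squared $\theta$-derivative of
$(h^{r-1}\phi_r)^{1/2}$ on $(0,1)$ by $K(1+\log^2h)\,h^{\min\Theta-1}$. Condition 5
follows by dominated convergence. Condition (ii) is immediate. Condition (iii) holds
because $\dot G=h^\theta\log h$ and $h\psi_0=\theta h^\theta$.

\head{Smooth densities} Suppose that the density of $F_\theta$ is three times
continuously differentiable as a map into $L_1$, and is DQM at $\theta^\circ$.
Condition 4 then holds because $(hw)^re^{-hw}$ is bounded. Condition 5 holds
because $h^{r-1}\phi_r/(r-1)!$ is the density of $(E_1+\dots+E_r)/W$, where the
$E_l$ are independent unit exponentials, and DQM passes to functions of the data.
This covers the gamma, inverse Gaussian and log-normal families in their usual
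one-parameter forms. It also covers the family in which $\log W$ is Cauchy with
scale $\theta$. In each case $\Theta$ is a compact subinterval of $(0,\infty)$.

For the first three families, the coefficient of variation is a one-to-one
function of $\theta$ with nonzero derivative. This gives (ii), and it gives (iii)
on comparing the coefficients of $h$ and $h^2$ in $\dot G$ and $h\psi_0$. For the
log-Cauchy family (ii) is clear. The functions $\dot\phi_0$ and $-h\phi_1$ are the
Laplace transforms of the derivatives of $F_\theta$ with respect to the scale and
the location of $\log W$. These two signed measures are linearly independent, so
analyticity and uniqueness of Laplace transforms give (iii).

\section{References}
\begin{description}
\item {\sc Chen, K., Jin, Z. and Ying, Z.} (2002). Semiparametric analysis of
transformation models with censored data. {\em Biometrika} {\bf 89}, 659--668.
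\item {\sc Chen, X., Fan, Y. and Tsyrennikov, V.} (2006). Efficient estimation of
semiparametric multivariate copula models. {\em J. Amer. Statist. Ass.}
{\bf 101}, 1228--1240.
\item {\sc Dabrowska, D. M.} (2006). Information bounds and efficient estimation
in a class of censored transformation models. arXiv:math/0608088.
\item {\sc Fine, J. P., Glidden, D. V. and Lee, K.} (2003). A simple estimator
for a shared frailty regression model. {\em J. R. Statist. Soc.} {\bf B 65},
317--329.
\item {\sc Gorfine, M., Zucker, D. M. and Hsu, L.} (2006). Prospective survival
analysis with a general semiparametric shared frailty model: a pseudo full
likelihood approach. {\em Biometrika} {\bf 93}, 735--741.
\item {\sc Gorfine, M., Zucker, D. M. and Hsu, L.} (2009). Case-control survival
analysis with a general semiparametric shared frailty model: a pseudo full
likelihood approach. {\em Ann. Statist.} {\bf 37}, 1489--1517.
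\item {\sc Honor\'e, B. E.} (1993). Identification results for duration models
with multiple spells. {\em Rev. Econ. Stud.} {\bf 60}, 241--246.
\item {\sc Hougaard, P.} (1986). Survival models for heterogeneous populations
derived from stable distributions. {\em Biometrika} {\bf 73}, 387--396.
\item {\sc Hougaard, P.} (2000). {\em Analysis of Multivariate Survival Data}.
New York: Springer.
\item {\sc Kosorok, M. R., Lee, B. L. and Fine, J. P.} (2004). Robust inference
for univariate proportional hazards frailty regression models.
{\em Ann. Statist.} {\bf 32}, 1448--1491.
\item {\sc Martinussen, T. and Pipper, C. B.} (2005). Estimation in the positive
stable shared frailty Cox proportional hazards model. {\em Lifetime Data Anal.}
{\bf 11}, 99--115.
\item {\sc Meyers, N. G. and Serrin, J.} (1964). $H=W$. {\em Proc. Nat. Acad.
Sci. USA} {\bf 51}, 1055--1056.
\item {\sc Mosco, U.} (1994). Composite media and asymptotic Dirichlet forms.
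{\em J. Funct. Anal.} {\bf 123}, 368--421.
\item {\sc Murphy, S. A.} (1994). Consistency in a proportional hazards model
incorporating a random effect. {\em Ann. Statist.} {\bf 22}, 712--731.
\item {\sc Murphy, S. A.} (1995). Asymptotic theory for the frailty model.
{\em Ann. Statist.} {\bf 23}, 182--198.
\item {\sc Parner, E.} (1998). Asymptotic theory for the correlated gamma-frailty
model. {\em Ann. Statist.} {\bf 26}, 183--214.
\item {\sc van der Vaart, A. W.} (1998). {\em Asymptotic Statistics}. Cambridge:
Cambridge University Press.
\item {\sc van der Vaart, A. W. and Wellner, J. A.} (1996). {\em Weak Convergence
and Empirical Processes}. New York: Springer.
\item {\sc Zeng, D. and Lin, D. Y.} (2010). A general asymptotic theory for
maximum likelihood estimation in semiparametric regression models with censored
data. {\em Statist. Sinica} {\bf 20}, 871--910.
\item {\sc Zeng, D., Lin, D. Y. and Lin, X.} (2008). Semiparametric
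transformation models with random effects for clustered failure time data.
{\em Statist. Sinica} {\bf 18}, 355--377.
\item {\sc Zucker, D. M., Gorfine, M. and Hsu, L.} (2008). Pseudo-full likelihood
estimation for prospective survival analysis with a general semiparametric shared
frailty model: asymptotic theory. {\em J. Statist. Plann. Inference} {\bf 138},
1998--2016. arXiv:math/0602253.
\end{description}

\end{document}
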